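\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}
\title[The Links--Gould Polynomial Has No Holes]{The Links--Gould Polynomial of an Alternating Link Has No Holes}
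\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monomials occur in the Links--Gould polynomial of an alternating link. Their exponents are all the lattice points of an octagon that can be read from any reduced alternating diagram. This proves the hole-freeness conjecture of Garoufalidis, Li and Yu. We also answer their question about the subdivision induced by the logarithms of the coefficients. They asked whether its edges are confined to eight slopes, and we show that infinitely many slopes occur among prime alternating knots. Both proofs use pairs of spanning trees of Boninger's Tait digraph, weighted by their semi-activities.
\end{abstract}

\maketitle

\section{Introduction}

The {\em Links--Gould polynomial} $\LG_L\in\Z[t_1^{\pm1},t_2^{\pm1}]$ is a quantum invariant of oriented links \cite{lg92,dkl99} which specializes to the square of the Alexander polynomial. For a link $L$ with $|L|$ components we write
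$$
Z_L(x,y)=(-1)^{|L|-1}\,\LG_L(-x,-y),
$$
and we let $\supp Z_L\subset\Z^2$ be the set of $(i,j)$ for which $x^iy^j$ has nonzero coefficient. Building on work of Harper, Kohli, Song and Tahar \cite{hkst}, Garoufalidis, Li and Yu proposed a two-variable counterpart of the conjectures of Fox and Stoimenow on Alexander polynomials.

\begin{conj}[{\cite[Conjecture 1.1]{gly26}}]\label{conj:gly}
For every alternating knot $K$:
\begin{enumerate}[label=(\roman*)]
\item The nonzero coefficients of $Z_K$ are positive.
\item The support of $Z_K$ is {\em hole-free}: it contains every lattice point of its convex hull.
\item The logarithms of the coefficients extend to a concave function on this convex hull.
\end{enumerate}
\end{conj}

They confirmed this for the more than 51 million tabulated alternating knots with at most 19 crossings. Part (i) now follows from the state sums of Harper--Kohli \cite{hk26} and Chrisman--Harper--Kohli--Tahar \cite{chkt26}. In this paper we prove part (ii), for links as well as knots, by computing the support.

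Let $D$ be a connected alternating diagram with $n_+$ positive crossings, $n_-$ negative crossings and $s$ Seifert circles, and put $b=n_++n_--s+1$. The {\em Seifert digraph} $\Gamma$ has a vertex for each Seifert circle and an edge for each crossing, directed from the circle on the left of the two strands to the circle on their right. Let $a_+$ be the largest size of a set of positive crossings containing no directed cut of $\Gamma$, and define $a_-$ likewise with negative crossings. Let $\Omega(D)\subset\R^2$ be the (possibly degenerate) octagon
\begin{equation}\label{eq:octagon}
-a_-\le i\le a_+,\qquad -a_-\le j\le a_+,\qquad -n_-\le i+j\le n_+,\qquad |i-j|\le b.
\end{equation}

\begin{thm}\label{thm:main}
If $D$ is a connected, reduced alternating diagram of a link $L$, then
$$
\supp Z_L=\Omega(D)\cap\Z^2.
$$
In particular, $\supp Z_L$ is hole-free.
\end{thm}

For example, the positive trefoil has $(n_+,a_+,b)=(3,2,2)$ and $n_-=a_-=0$, while the figure eight knot has $n_\pm=b=2$ and $a_\pm=1$. The theorem predicts eight and nine terms respectively, and indeed
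\begin{align*}
Z_{3_1}&=1+x+y+x^2+2xy+y^2+x^2y+xy^2,\\
Z_{4_1}&=7+3(x+y+x^{-1}+y^{-1})+2(xy+x^{-1}y^{-1})+xy^{-1}+x^{-1}y.
\end{align*}

Some features of the octagon were already known. The extreme values of $i+j$ are found in \cite{chkt26}, where they are used to recover two of Tait's conjectures. The extreme values of $i-j$ follow from positivity and the Crowell--Murasugi theorem \cite{cro59,mur58}. To our knowledge, hole-freeness had been supported only by computation.

\subsection{The shape of the coefficients}

Lift each point of $\supp Z_K$ to the height given by the logarithm of its coefficient. The upper faces of the convex hull project to a subdivision of the Newton polygon, which we call the {\em coefficient subdivision} of $K$. Only eight edge directions appear in these subdivisions through 19 crossings, which prompted the following question.

\begin{question}[{\cite[Section 2.1]{gly26}}]\label{q:slopes}
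For every alternating knot, do the slopes of the edges of the coefficient subdivision belong to $\{0,\infty,\pm1,\pm2,\pm\frac12\}$?
\end{question}

We show that the answer is no, and that no finite list of slopes will do.

\begin{thm}\label{thm:slopes}
For every integer $d\ge2$, there is a prime alternating knot whose coefficient subdivision has an edge of slope $-\frac{d-1}{d+1}$.
\end{thm}

The case $d=2$ gives the slope $-\frac13$. Our proof is asymptotic and does not identify the smallest example. We neither prove nor disprove part (iii) of Conjecture \ref{conj:gly}.

\subsection{Overview}

Our starting point is an idea of Boninger \cite{bon26}. He directs each edge of the Tait graph along the overstrand of its crossing, and records which edges are {\em semi-active} for a spanning tree. He then gives positive and negative edges separate variables. The positive edges form directed cycles and the negative edges form directed cuts, so questions about all alternating links can be brought back to Eulerian digraphs. Boninger uses this to refine the Alexander polynomial.

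We apply the same bookkeeping to two trees at once. Comparing their activities, by one rule on positive edges and another on negative edges, produces $Z_L$ (Proposition \ref{prop:trees}). Expansions of $\LG$ over pairs of trees are due to Harper and Kohli \cite{hk26}; see also \cite{chkt26}. Ours should be regarded as a version of theirs, and we include a proof only to fix the form we need.

The new ingredient in Theorem \ref{thm:main} is topological. Reversing one edge in a state moves its exponent by a unit vector, and every loop of states can be contracted. A loop of states therefore cannot surround a hole. When all crossings are positive, the Eulerian structure of the Tait digraph supplies enough loops to fill the octagon, and the general case follows by cutting along Seifert circles.

For Theorem \ref{thm:slopes} we take a Tait digraph whose positive edges form $d$ long parallel cycles. The exponent of a random state is then nearly uniform on a triangle with a side of slope $-\frac{d-1}{d+1}$. A local limit theorem turns this side into an edge of a subdivision.

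\subsection{Outline}

Section \ref{sec:back} fixes conventions, and Section \ref{sec:model} develops the spanning tree model. We treat positive diagrams in Section \ref{sec:positive} and finish the proof of Theorem \ref{thm:main} in Section \ref{sec:general}. Theorem \ref{thm:slopes} is proved in Section \ref{sec:slopes}.

\section{Background and Conventions}\label{sec:back}

\subsection{The Tait digraph}

\begin{conv}
All diagrams are oriented, connected and alternating, and have at least one crossing. An {\em arc} is an edge of the underlying four-valent graph. Thus every arc passes over at one of its ends and under at the other.
\end{conv}

The Tait graph $G$ of $D$ has a vertex in each shaded region and an edge through each crossing. We identify edges with crossings, and arcs with the corners between consecutive edges at a vertex. Each end of an edge is flanked by one arc of the overstrand and one arc of the understrand. As in \cite{bon26}, we choose the shading for which the overstrand arc lies counter-clockwise from the edge, as seen from the vertex.

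Directing every edge along its overstrand gives the {\em Tait digraph} \cite[Section 3]{bon26}. Write $E=E_+\sqcup E_-$ for its edges, sorted by crossing sign. The understrand runs toward the head of a positive edge and toward the tail of a negative edge. If $E_-=\varnothing$, then incoming and outgoing edges alternate at each vertex, so $G$ is Eulerian \cite[Section 5]{bon26}.

We encode an arbitrary orientation of $G$ as a function $O:E\to\{\pm1\}$. An edge is {\em forward}, with $O(e)=1$, if it has its direction in the Tait digraph, and {\em backward} otherwise.

Fix a {\em root arc} $\rho$. It borders a root vertex $r$ and a face, which we take to be unbounded. Given a spanning tree $T$, an edge of $T$ is {\em internally semi-active} if it points away from $r$. An edge outside $T$ is {\em externally semi-active} if it runs clockwise along its fundamental cycle \cite[Section 3]{bon26}.

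A {\em directed cut} of a digraph is the nonempty set of all edges between a vertex set and its complement, provided they all point the same way. We will use the standard fact that a crossing is nugatory exactly when it is a bridge of $\Gamma$, or equivalently a loop or bridge of $G$.

\subsection{The Links--Gould polynomial}

The polynomial $\LG$ is the Reshetikhin--Turaev invariant of $(1,1)$-tangles attached to a generic four-dimensional simple module $V$ of $U_q(\mathfrak{sl}(2|1))$. The braiding is normalized so that kinks act trivially, and it has eigenvalues $-1,t_1,t_2$ with multiplicities $8,4,4$. We need the following standard properties \cite{dkl99,ish04,dil05}.
\begin{enumerate}[label=(L\arabic*)]
\item $Z_L$ is symmetric in $x$ and $y$, and is multiplicative under connected sum. Mirroring $L$ inverts both variables.
\item $\LG_L(t,t^{-1})=\Delta_L(t)^2$, where $\Delta_L$ is the Conway-normalized Alexander polynomial. In particular $Z_L(1,1)=\det(L)^2$.
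\item Suppose the links $L_m$ differ only in a twist region with $2m$ positive crossings on two oppositely directed strands. If $L_\infty$ results from smoothing one of these crossings, then
$$
Z_{L_{m+1}}-Z_{L_m}=xy\,(Z_{L_m}-Z_{L_{m-1}})+2(1+x)(1+y)Z_{L_\infty}.
$$
\end{enumerate}

We use the presentation of the quantum group with two odd simple roots, and we modify its coproduct by a Cartan element. Both changes are Drinfeld twists \cite{kt94,res90}, so neither affects the link invariant. There are then odd generators $\psi,\chi,F,F'$ of square zero and commuting group-like generators $H,H'$, with supercommutators
$$
[\psi,\chi]=[F,F']=0,\qquad[\psi,F]=1-H,\qquad[\chi,F']=1-H'.
$$
Conjugation by $H$ fixes $\psi,F$ and scales $\chi,F'$ by $xy,(xy)^{-1}$, and symmetrically for $H'$. The elements $\psi$ and $\chi$ are primitive, while $F$ and $F'$ have coproducts $F\otimes1+H\otimes F$ and $F'\otimes H'+1\otimes F'$. The raising operators are $F$ and $\chi$.

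The module $V$ is the exterior algebra $\bigwedge(\psi,\chi)$, on which $\psi$ and $\chi$ act by multiplication. The element $H$ acts by $-x$ on monomials containing $\chi$ and by $-y^{-1}$ on the others, and $F=(1-H)\partial_\psi$. The actions of $H'$ and $F'$ are obtained by exchanging $\psi$ and $\chi$.

Identify $V\otimes V$ with $\bigwedge(\psi_1,\chi_1,\psi_2,\chi_2)$. Let $R$ be the endomorphism which commutes with multiplication by $\psi_1+\psi_2$ and by $\chi_1+\chi_2$, and satisfies
\begin{equation}\label{eq:R}
R(1)=y,\qquad R(\psi_2)=-\psi_1,\qquad R(\chi_1)=-\chi_2,\qquad R(\psi_2\chi_1)=x\,\psi_1\chi_2.
\end{equation}

\begin{lemma}\label{lem:R}
The scalar $\LG_L(-x,-y)$ is computed by cutting one arc of $D$, placing $-R^{\pm1}$ at each crossing of sign $\pm$, and contracting these tensors in the category of super vector spaces.
\end{lemma}

\begin{proof}
We first check that $R$ is a module map. It preserves degrees, so it commutes with $H$ and $H'$. The operator $RF-FR$ therefore anticommutes with $\psi_1+\psi_2$, and it kills $\bigwedge(\chi_1,\chi_2)$. So it suffices to test it on $\psi_2$, $\psi_2\chi_1$, $\psi_2\chi_2$ and $\psi_2\chi_1\chi_2$. Both $RF$ and $FR$ send these to
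$$
-(1+y^{-1}),\quad x(1+y^{-1})\chi_2,\quad-(1+x)\big(\chi_1+(1+y^{-1})\chi_2\big),\quad-x(1+x)\chi_1\chi_2.
$$
The symmetry $\psi_k\leftrightarrow\chi_{3-k}$ handles $F'$.

The vectors $\chi,\psi\in V$ have highest and lowest weight, so $\chi\otimes\psi$ generates $V\otimes V$. By triangularity of the universal $R$-matrix, either the braiding or its inverse sends this vector to a multiple of $\psi\otimes\chi$. So does $R$. The inverse braiding is the Links--Gould braiding with inverted parameters, so in either case $R$ is proportional to a Links--Gould braiding.

The antipode squares to the identity, so cups and caps may be taken to be those of super vector spaces. The partial supertraces of $-R^{\pm1}$ equal the identity, as one reads from (\ref{eq:split}) below. Finally, working modulo $\psi_1+\psi_2$ and $\chi_1+\chi_2$ in (\ref{eq:R}) shows that $-R$ has eigenvalues $-1,-x,-y$ with multiplicities $8,4,4$. Hence $-R$ is the normalized braiding with parameters $-x$ and $-y$.
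\end{proof}

\section{A Spanning Tree Model}\label{sec:model}

\subsection{States}

An orientation $O$ of $G$ defines an {\em over-walk} on the diagram. From a crossing $e$, leave along the overstrand arc at the tail of $e$ in $O$, arrive at the next crossing, and repeat. The {\em under-walk} is defined in the same way using understrand arcs.

\begin{defn}\label{def:state}
An orientation is {\em over-rooted} if its over-walk from every crossing eventually traverses $\rho$. We define {\em under-rooted} similarly. A {\em state} is a pair $(O,O')$ with $O$ over-rooted and $O'$ under-rooted. Its {\em weight} $x^iy^j$ is the product of the following edge weights, and its {\em degree} is $(i,j)$.
$$
\begin{array}{c|cccc}
(O(e),O'(e))&(+,+)&(-,-)&(+,-)&(-,+)\\\hline
e\in E_+&x&y&1&1\\
e\in E_-&1&1&x^{-1}&y^{-1}
\end{array}
$$
\end{defn}

Rooted orientations are Crowell's arborescences \cite{cro59} in different notation. In a rooted orientation, the {\em depth} of a crossing is the number of arcs in its walk up to and including the first traversal of $\rho$.

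The table can also be read from the link orientation. A crossing of sign $\pm$ has weight $x^{\pm1}$ if both selected arcs are incoming, $y^{\pm1}$ if both are outgoing, and $1$ otherwise.

\begin{prop}[cf.~\cite{hk26,chkt26}]\label{prop:sum}
For any root arc, $Z_L$ is the sum of the weights of all states.
\end{prop}

\begin{proof}
At a crossing, label the arcs of one strand $\alpha_\inn,\alpha_\out$ and those of the other $\beta_\inn,\beta_\out$. Consider the linear map
$$
\alpha_\inn\mapsto-X\alpha_\out,\qquad\beta_\inn\mapsto\beta_\out+(1+X)\alpha_\out.
$$
It takes $\alpha_\inn+\beta_\inn$ to $\alpha_\out+\beta_\out$, and the map it induces on exterior algebras has the form $M_0+XM_1$. Write $V=\bigwedge(\psi)\otimes\bigwedge(\chi)$, and let $\alpha$ be the understrand in the $\psi$ factor and the overstrand in the $\chi$ factor. Comparing values on the four generators in (\ref{eq:R}) gives
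\begin{equation}\label{eq:split}
R^{\pm1}=y^{\pm1}M_0\otimes M_0+M_0\otimes M_1+M_1\otimes M_0+x^{\pm1}M_1\otimes M_1.
\end{equation}

We may thus contract the two factors separately, using a variable $X_e$ at each crossing and the vector $1$ at both ends of the cut arc $\rho$. Assemble the local maps for one factor into a matrix $M$ indexed by arcs, and let $M_\rho$ be $M$ without the row and column of $\rho$. The contraction is the supertrace of $\bigwedge M_\rho$, which is $\det(I-M_\rho)$.

Up to the order and signs of its rows, $I-M$ is the Laplacian of a weighted digraph on the set of arcs. Each crossing $e$ contributes arrows $\beta_\out\to\beta_\inn$ and $\beta_\inn\to\alpha_\out$ of weight $1$, and an arrow $\beta_\inn\to\alpha_\inn$ of weight $X_e$. We apply the matrix-tree theorem. If $\rho$ is some $\beta_\out$, the determinant counts arborescences toward $\rho$. These are the choices of an $\alpha$ arc at each crossing for which every walk traverses $\rho$. If $\rho$ is the arc $\alpha_\out$ of a crossing $e$, it counts arborescences toward the arc $\beta_\inn$ of $e$. These give the same choices, because $\rho$ must be selected at $e$.

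In both cases $\pm\det(I-M_\rho)$ is the sum, over rooted orientations, of the product of the $X_e$ at which the incoming arc is selected. Lemma \ref{lem:R} and (\ref{eq:split}) now prove the proposition up to an overall sign, which is fixed by (L2).
\end{proof}

\subsection{Restatement using activities}

For a spanning tree $T$, let $O_T$ be the orientation whose forward edges are the semi-active ones, internal or external. Let $O_T'$ agree with $O_T$ on $T$ and disagree with it elsewhere. Both orientations direct $T$ away from $r$.

\begin{prop}\label{prop:trees}
The map $(T,T')\mapsto(O_T,O'_{T'})$ is a bijection from pairs of spanning trees of $G$ to states. Thus $Z_L$ is the sum of the weights of the pairs $(O_T,O'_{T'})$.
\end{prop}

\begin{proof}
We use Bernardi's tour of a tree \cite{ber07}; compare \cite{bc11}. Starting along $\rho$, travel counter-clockwise around $T$. On reaching a crossing $e$, the tour leaves by the overstrand arc at the same end of $e$ if $e\notin T$, and at the opposite end if $e\in T$. It visits each crossing twice before returning to $\rho$, and $O_T$ selects the arc of the second departure. The over-walk of $O_T$ therefore advances along the tour until it traverses $\rho$, so $O_T$ is over-rooted.

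Moreover, $e\in T$ exactly when the tour first reaches $e$ at its tail in $O_T$. So the tour, and with it $T$, can be rebuilt from $O_T$. The reversed tour proves the same statements for $O_T'$ and the under-walk. Our map is thus well defined and injective. It is onto because the number of states is $Z_L(1,1)=\det(L)^2$, and $G$ has $\det(L)$ spanning trees.
\end{proof}

For example, the positive $(2,n)$ torus link has a directed $n$-cycle as its Tait digraph, and each rooted orientation is forward on an initial segment. We find
$$
Z_{T(2,n)}=\sum_{k=1}^{n}\sum_{l=0}^{n-1}x^{\min(k,l)}y^{n-\max(k,l)}.
$$

\subsection{Properties of states}

\begin{lemma}\label{lem:upper}
The degree of every state lies in $\Omega(D)$.
\end{lemma}

\begin{proof}
The bounds on $i+j$ are clear. Seifert's algorithm gives a surface with first Betti number $b$, so the exponents of $\Delta_L^2$ lie in $[-b,b]$. The state sum has no cancellation, so (L2) gives $|i-j|\le b$.

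For the other bounds, it suffices to show that the crossings of a directed cut of $\Gamma$ cannot all have the same weight $w\neq1$. At a crossing of weight $w$ the two selected arcs lie on different Seifert circles, and $w$ determines which is on the left. An over-walk starting on the cut would therefore stay among the circles on one side, and an under-walk would stay on the other side. They could not both traverse $\rho$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $O$ is acyclic and $r$ is its only source, then $(O,O)$ is a state.
\end{lemma}

\begin{proof}
In either walk, an arc at a vertex $v$ is followed by the next arc around $v$ or by an arc at a predecessor of $v$ in $O$. Since $O$ is acyclic, the walk eventually circles a single vertex, which must be a source. This vertex is $r$, so the walk traverses $\rho$.
\end{proof}

Call two states {\em adjacent} if they differ by reversing one edge in one of the two orientations. Their degrees then differ by $(\pm1,0)$ or $(0,\pm1)$, so a path of states traces a path in the square grid.

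\begin{lemma}\label{lem:winding}
Any two states are joined by a path. If $z\in\Z^2\setminus\supp Z_L$, then every closed path of states has winding number zero about $z$.
\end{lemma}

\begin{proof}
Fix a state $(O_0,O_0')$, and list the crossings in order of nondecreasing depth in $O_0$. Given any over-rooted $O$, reset its first $k$ edges to agree with $O_0$. The result is over-rooted. Indeed, the walks from the first $k$ crossings are those of $O_0$, and any other walk follows $O$ until it traverses $\rho$ or meets one of these crossings.

Resetting $O$ in this way, and then $O'$, gives maps $\phi_0,\dots,\phi_{2|E|}$ on the set of states, with $\phi_0$ the identity and $\phi_{2|E|}$ constant. The states $\phi_k(S)$ and $\phi_{k+1}(S)$ are equal or adjacent, which proves the first claim.

Each $\phi_k$ also takes adjacent states to equal or adjacent states. For a closed path $(S_l)$, the array $\phi_k(S_l)$ therefore decomposes its image into closed grid paths in $\supp Z_L$ of length at most four. Such a path has winding number zero about any lattice point not on it.
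\end{proof}

\section{Positive Diagrams}\label{sec:positive}

In this section $D$ is reduced and has $n$ crossings, all positive. We write $a=a_+$. The Seifert circles bound the faces of $G$, and $\Gamma$ is the planar dual of $G$. Hence $a$ is the largest size of a set of edges of $G$ containing no directed cycle.

Each Seifert circle lies on the left at all of its crossings or on the right at all of them, and we call it a {\em left} or {\em right} circle accordingly. At a forward edge the over-walk continues along the left circle and the under-walk along the right circle. At a backward edge these are exchanged.

If a state has backward edge sets $B$ and $B'$, its degree is $(n-|B\cup B'|,\,|B\cap B'|)$. We call $i-j=n-|B|-|B'|$ its {\em level}. To {\em raise} a state is to pass to an adjacent state by making a backward edge forward. This either increases $i$ or decreases $j$.

\subsection{Moving between levels}

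\begin{lemma}\label{lem:raise}
Every state of level less than $b$ can be raised. Any two states of level $b$ are joined by a path within levels $b$ and $b-1$.
\end{lemma}

\begin{proof}
Let $O$ be over-rooted, and call its backward edges {\em exits}. Each exit lies on one left circle, and a left circle not containing $\rho$ must have an exit.

Suppose a left circle $C$ has at least two exits, or has an exit and contains $\rho$. Take an exit $e$ of $C$ of greatest depth and make it forward. The new walk from $e$ follows $C$ until it traverses $\rho$ or meets another exit $e'$. By the choice of $e$, the walk from $e'$ traverses $\rho$ before it can meet $e$. So the new orientation is over-rooted.

The same argument applies to $O'$ and the right circles. Thus a state that cannot be raised has no exit on the circle containing $\rho$, and exactly one on each other circle. Its level is $n-(s-1)=b$. Conversely, every state of level $b$ has this form.

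Now let $O\ne O_0$ be the first components of two such states. Among the left circles on which they differ, choose the circle $C$ whose $O_0$-exit $e_0$ has least depth in $O_0$. After leaving $e_0$ and before traversing $\rho$, the walk of $O_0$ meets only left circles which contain $\rho$ or have a shallower exit. The two orientations agree on these circles. We may therefore make $e_0$ an exit of $O$, and then remove the old exit of $C$, remaining over-rooted at both steps. This reduces the number of circles on which $O$ and $O_0$ differ. Repeating, and then treating the second components in the same way, gives the required path.
\end{proof}

Exchanging left and right proves the corresponding statements for lowering a state and for level $-b$.

\begin{lemma}\label{lem:interval}
If two points of $\supp Z_L$ lie on a line $i-j=c$, then every lattice point between them is in $\supp Z_L$.
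\end{lemma}

\begin{proof}
Choose states $S_1$ and $S_2$ with the given degrees. If $c=b$, join them within levels $b$ and $b-1$. The degrees of successive level-$b$ states on this path differ by $0$ or $\pm(1,1)$, so no lattice point is skipped. The case $c=-b$ is the same.

Suppose $|c|<b$ and that a lattice point $z$ between the two degrees is missing. By Lemma \ref{lem:raise}, we can join $S_1$ to $S_2$ through levels at least $c$. We can also return through levels at most $c$. These paths avoid $z$ and lie in opposite closed half-planes, so together they wind once around $z$. This contradicts Lemma \ref{lem:winding}.
\end{proof}

\subsection{The boundary of the octagon}

We need the following result of Frank.

\begin{thm}[\cite{fra82}]\label{thm:frank}
Any two strongly connected orientations of a graph are related by a sequence of strongly connected orientations, each obtained from the last by reversing a directed path or a directed cycle.
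\end{thm}

\begin{lemma}\label{lem:anti}
The support of $Z_L$ contains $(0,0)$, and it contains $(i,n-i)$ whenever $n-a\le i\le a$.
\end{lemma}

\begin{proof}
The Tait graph of the mirror of $D$ has no loops, so it has an acyclic orientation $O$ whose only source is the root. All of its edges are negative, so the state $(O,O)$ has weight $1$. By (L1), $(0,0)\in\supp Z_L$.

Next, order the vertices of $G$ compatibly with a largest acyclic set of edges. This gives an acyclic orientation with $a$ forward edges, whose reverse has $n-a$. Acyclic orientations of $G$ are dual to strongly connected orientations of $\Gamma$. Every edge of the Seifert digraph runs from a left circle to a right circle, so forward and backward edges alternate along any directed path or cycle in a reorientation. Each move in Theorem \ref{thm:frank} therefore changes the number of forward edges by at most one. So for $n-a\le i\le a$, some acyclic orientation of $G$ has exactly $i$ forward edges.

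Among these, choose $O$ so that the set $W$ of vertices reachable from $r$ is largest; compare \cite{pp15}. If $W$ is not the whole vertex set, all edges between $W$ and its complement point into $W$. Reversing them preserves acyclicity and enlarges $W$. It also preserves $i$: since the Tait digraph is Eulerian, exactly half of these edges are forward. This contradiction shows that $r$ is the only source. By Lemma \ref{lem:acyclic}, $(O,O)$ is a state of degree $(i,n-i)$.
\end{proof}

\begin{prop}\label{prop:positive}
Theorem \ref{thm:main} holds if all crossings of $D$ have the same sign. In this case $\Omega(D)$ has integral vertices and attains all eight bounds in (\ref{eq:octagon}).
\end{prop}

\begin{proof}
By (L1) we may assume the crossings are positive. Start from a state of degree $(0,0)$ and raise it to level $b$. Since $j$ cannot become negative, we obtain the points $(c,0)$ for $0\le c\le b$. Now start from degree $(a,n-a)$. Since $i$ cannot exceed $a$, we obtain the points $(a,a-c)$ for $2a-n\le c\le b$.

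If $0\le c<2a-n$, then Lemma \ref{lem:anti} gives a state with $i+j=n$ at level $c$ or at level $c-1$, according to parity. In the second case, raising it once gives a state of level $c$ with $i+j=n-1$.

For each $0\le c\le b$, we have now found the first and last lattice points of $\Omega(D)$ on the line $i-j=c$. Lemmas \ref{lem:upper} and \ref{lem:interval}, together with the symmetry in $x$ and $y$, give $\supp Z_L=\Omega(D)\cap\Z^2$. Finally, $\Omega(D)$ contains $(0,0)$, $(b,0)$, $(a,a-b)$, $(a,n-a)$ and their reflections in the diagonal. Consecutive points of this cyclic list share a bounding line, so $\Omega(D)$ is their convex hull.
\end{proof}

\section{All Alternating Diagrams}\label{sec:general}

Suppose a Seifert circle $C$ of $D$ has crossings on both sides. Keeping $C$ and everything on one side of it gives a connected alternating diagram $D_1$, and the other side gives $D_2$. This is Murasugi's decomposition \cite{mur58}. Write $L_1$ and $L_2$ for the two links.

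The Seifert digraph of $D$ is the one-point union of those of $D_1$ and $D_2$. Hence $n_\pm$, $a_\pm$ and $b$ are additive, and $D_1$ and $D_2$ are reduced if $D$ is.

\begin{lemma}\label{lem:product}
Every coefficient of $Z_L-Z_{L_1}Z_{L_2}$ is nonnegative.
\end{lemma}

\begin{proof}
Choose $\rho$ on $C$, and root $D_1$ and $D_2$ at the arcs containing it. Regard an orientation as a choice of incoming or outgoing arc at each crossing. States of $D_1$ and $D_2$ then combine to give a pair of orientations for $D$, with the product weight. By Proposition \ref{prop:sum}, it is enough to show that this pair is a state. We treat the over-walk, as the under-walk is the same.

The over-walk traverses each arc from its over end to its under end, so it traverses all arcs of $C$ in the same sense. Number the crossings on $C$ as $e_1,\dots,e_m$ in this sense, with $\rho$ running from $e_m$ to $e_1$. The walk from any crossing agrees with the walk in $D_1$ or $D_2$ until it first departs along $C$, which it eventually does.

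We claim that if the walk from $e_k$ first departs along $C$ at $e_l$, then $l\ge k$. Say $e_k$ belongs to $D_1$, and view $D_1$ as a plane graph in a closed disk bounded by $C$. Its walk from $e_k$ to $\rho$ repeats no crossing. If $l<k$, the part of this walk from $e_k$ to $e_l$ separates the boundary interval $(e_l,e_k)$ from $\rho$ in the disk. The rest of the walk joins that interval to $\rho$ without meeting the first part, which is impossible.

By the claim, the successive arcs of $C$ used by a walk in $D$ advance strictly toward $\rho$. So every walk traverses $\rho$.
\end{proof}

A sum of hole-free sets can have holes, so one more observation is needed.

\begin{lemma}\label{lem:minkowski}
Let $\Omega_1$ and $\Omega_2$ be convex lattice polygons whose sides have slopes in $\{0,\infty,\pm1\}$. Suppose each $A_k=\Omega_k\cap\Z^2$ is connected by horizontal and vertical unit steps. Then $A_1+A_2=(\Omega_1+\Omega_2)\cap\Z^2$.
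\end{lemma}

\begin{proof}
Let $A_k(j)$ be the row of $A_k$ at height $j$. The row of $A_1+A_2$ at height $j$ is the union of the integer intervals $A_1(l)+A_2(j-l)$. Consecutive rows of each $A_k$ share a column, so consecutive nonempty intervals in this union overlap. The union is therefore an interval.

The left and right boundaries of $\Omega_k$ are piecewise linear functions of the height, with integer breakpoints and integer values at integers. So both ends of the slice of $\Omega_1+\Omega_2$ at height $j$ are attained at integer values of $l$, and they lie in $A_1+A_2$.
\end{proof}

\begin{named}{Theorem \ref{thm:main}}
If $D$ is a connected, reduced alternating diagram of a link $L$, then $\supp Z_L=\Omega(D)\cap\Z^2$.
\end{named}

\begin{proof}
We induct on the number of crossings, proving also that $\Omega(D)$ has integral vertices and attains all eight bounds.

Suppose no Seifert circle has crossings on both sides. Then each circle bounds a region, which is unshaded if the circle meets a positive crossing and shaded if it meets a negative one. Since $D$ is connected, all crossings have the same sign, and Proposition \ref{prop:positive} applies.

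Otherwise, decompose $D$ into $D_1$ and $D_2$. The lattice polygon $\Omega(D_1)+\Omega(D_2)$ has sides of slopes $0,\infty,\pm1$. Its eight support numbers are the sums of those of the summands, so it equals $\Omega(D)$. The supports of $Z_{L_1}$ and $Z_{L_2}$ are connected by unit steps, by Lemma \ref{lem:winding}. Lemmas \ref{lem:minkowski}, \ref{lem:product} and \ref{lem:upper} now give
$$
\Omega(D)\cap\Z^2=\supp Z_{L_1}+\supp Z_{L_2}\subset\supp Z_L\subset\Omega(D)\cap\Z^2,
$$
as required.
\end{proof}

\section{Slopes in the Coefficient Subdivision}\label{sec:slopes}

Let $f$ be a Laurent polynomial with nonnegative coefficients, and let $x_0,y_0>0$. Give each exponent a probability proportional to the value of its term at $(x_0,y_0)$, and let $\Sigma$ be the covariance matrix of this distribution. We say $f$ {\em prefers} $v\in\Z^2$ at $(x_0,y_0)$ if $\Sigma$ is invertible and $\pm v$ are the only minimizers of $z^\top\Sigma^{-1}z$ on $\Z^2\setminus\{0\}$.

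Fix $d\ge2$, and let $v$ be a primitive vector parallel to $(d+1,1-d)$.

\subsection{Parallel cycles}

For $p$ odd and $k\ge3$ coprime to $2d$, let $K_{k,p}$ be the closure of the $2d$-strand braid
$$
\big(\sigma_1^p\sigma_3^p\cdots\sigma_{2d-1}^p\;\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{2d-2}^{-1}\big)^k.
$$
This is an alternating knot. Its Tait digraph has $k$ cyclically ordered {\em junctions}, each a path of $d-1$ negative edges. For $1\le l\le k$, the $l$th {\em cell} consists of $d$ directed paths of $p$ positive edges, running from the vertices of junction $l-1$ to those of junction $l$. We call these paths {\em strings}, and we put the root in junction $0$.

\begin{lemma}\label{lem:triangle}
Let $(i,j)$ be the degree of a uniformly random state of $K_{k,p}$, and put
$$
\lambda=(d-1)i+(d+1)j,\qquad\mu=(d+1)i+(d-1)j.
$$
As $p\to\infty$ and then $k\to\infty$, the law of $(\lambda,\mu)/2kp$ converges to the uniform measure on a translate of the triangle $\{\xi,\eta\ge0,\ \xi+\eta\le1\}$.
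\end{lemma}

\begin{proof}
By Proposition \ref{prop:trees}, the state comes from two independent uniform spanning trees. A tree omits $k(d-1)+1$ edges, with at most one from each string. As $p\to\infty$, the proportion of trees omitting a negative edge therefore tends to zero. Each remaining tree cuts all $d$ strings in one cell $U$, and all but one string in every other cell. The index $U$, the uncut strings and the positions of the cuts are independent and uniform.

Direct such a tree away from the root, and rescale each string to $[0,1]$. A cut string is forward before its cut and backward after it. The uncut string of cell $l$ has sign $\epsilon_l$, where $\epsilon_l=1$ for $l<U$ and $\epsilon_l=-1$ for $l>U$. Given $U$, the limiting expected sign at position $\tau$ of a string in a cell $l\ne U$ is thus
$$
\frac{\epsilon_l}{d}+\Big(1-\frac1d\Big)(1-2\tau).
$$
Define $U'$ and $\epsilon_l'$ in the same way for the second tree.

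A positive edge adds $\frac12(1+O(e)O'(e))$ to $i+j$ and $\frac12(O(e)+O'(e))$ to $i-j$. The negative and omitted edges are negligible as $p\to\infty$. Given $U$ and $U'$, the cells therefore make independent bounded contributions to $(i+j,i-j)/p$. For $l\neq U,U'$ the mean contribution is
$$
\Big(c_d+\frac{\epsilon_l\epsilon_l'}{2d},\ \frac{\epsilon_l+\epsilon_l'}{2}\Big),
$$
where $c_d$ depends only on $d$.

Now let $k\to\infty$, so that $U/k$ and $U'/k$ become independent uniform variables $u,u'\in[0,1]$. By Chebyshev's inequality, $(i+j,i-j)/kp$ converges in law to
$$
\Big(c_d+\frac{1-2|u-u'|}{2d},\ u+u'-1\Big).
$$
Up to translation, the limit of $(\lambda,\mu)/2kp$ is then $(1-\max(u,u'),\,\min(u,u'))$, which is uniform on the triangle.
\end{proof}

\begin{lemma}\label{lem:prefers}
For some $k$ and $p$, the polynomial $Z_{K_{k,p}}$ prefers $v$ at a point with $x_0y_0<1$.
\end{lemma}

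\begin{proof}
Weight the triangle by $e^{-A\xi}$. As $A\to\infty$, the pair $(A\xi,\eta)$ converges, with its moments, to an exponential variable and an independent uniform variable on $[0,1]$. The inverse covariance form is therefore $(1+o(1))(A^2\xi^2+12\eta^2)$.

In the coordinates $(i,j)$, this is proportional to $(1+o(1))(A^2\lambda^2+12\mu^2)$. A lattice vector either is a multiple of $v$, in which case $\lambda=0$, or has $|\lambda|\ge1$. So for large $A$ the only shortest vectors are $\pm v$, and this is an open condition on positive definite forms.

Fix such an $A$. The variables in Lemma \ref{lem:triangle} are uniformly bounded, so their weighted covariances converge to that of the weighted triangle. The weighting amounts to taking $x_0=e^{-A(d-1)/2kp}$ and $y_0=e^{-A(d+1)/2kp}$, and the lemma follows.
\end{proof}

\subsection{From covariances to edges}

\begin{lemma}\label{lem:local}
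Suppose $f$ prefers $v$ at $(x_0,y_0)$, and that differences of its exponents generate $\Z^2$. Let $g\ne0$ be a Laurent series with nonnegative coefficients which converges near $(x_0,y_0)$. For large $N$, there is a point within $O(1/N)$ of $(x_0,y_0)$ at which $gf^N$ has exactly two largest terms, and their exponents differ by $v$.
\end{lemma}

\begin{proof}
Rescale so that $(x_0,y_0)=(1,1)$ and $f(1,1)=g(1,1)=1$. Let $\bar z$ be the mean exponent of $f$, let $Q(z)=z^\top\Sigma^{-1}z$, and let $\gamma$ be the centered Gaussian density with covariance $\Sigma$. The coefficients of $gf^N$ are the values on $\Z^2$ of the smooth function
$$
P(z)=\operatorname{Re}\frac1{4\pi^2}\int_{[-\pi,\pi]^2}g(e^{\mathrm{i}t})f(e^{\mathrm{i}t})^Ne^{-\mathrm{i}t\cdot z}\,dt.
$$
The hypothesis on exponents gives $|f(e^{\mathrm{i}t})|\le e^{-c|t|^2}$ on this square for some $c>0$. Rescaling $t$ by $\sqrt N$ and applying dominated convergence, we find that $NP(N\bar z+\sqrt N\zeta)$ converges to $\gamma(\zeta)$ uniformly, along with its derivatives. Replacing $\mathrm{i}t$ by $\mathrm{i}t+\theta/N$ in the same argument gives
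\begin{equation}\label{eq:llt}
NP(z)\,e^{\theta\cdot(z-N\bar z)/N}=\gamma\Big(\frac{z-N\bar z}{\sqrt N}\Big)+o(1),
\end{equation}
uniformly for $z\in\Z^2$ and bounded $\theta\in\R^2$.

On the ball $|z-N\bar z|\le\sqrt N$, the Hessian of $\log P$ is thus $-(\Sigma^{-1}+o(1))/N$, and $\log P$ has a critical point at distance $o(\sqrt N)$ from the center. Choose $z_0\in\Z^2$ within distance one of this point, and set $w=z_0+v/2$. The gradient of $\log P$ at $w$ is $O(1/N)$. Subtracting the tangent plane at $w$ from $\log P$ leaves
\begin{equation}\label{eq:quad}
-(1+o(1))\,\frac{Q(z-w)}{2N},
\end{equation}
uniformly on the ball. Add an affine function, vanishing at $w$ and with gradient $o(1/N)$, to make the values at $z_0$ and $z_0+v$ equal. Since $v$ is primitive, $|z-w|\ge\frac12$ on $\Z^2$, so (\ref{eq:quad}) still holds at the lattice points of the ball.

For any lattice point $z\ne z_0,z_0+v$, the vector $2(z-w)$ is a nonzero lattice vector other than $\pm v$. Hence $Q(z-w)\ge(1+\delta)Q(v/2)$ for a fixed $\delta>0$, and $z_0$ and $z_0+v$ are the only maximizers in the ball. The total affine correction has gradient $\theta/N$ with $\theta$ bounded, so (\ref{eq:llt}) shows that all terms outside the ball are smaller as well.
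\end{proof}

\begin{named}{Theorem \ref{thm:slopes}}
For every integer $d\ge2$, there is a prime alternating knot whose coefficient subdivision has an edge of slope $-\frac{d-1}{d+1}$.
\end{named}

\begin{proof}
If exactly two terms of a polynomial are largest at some positive point, then their exponents span an edge of its subdivision. Take $K=K_{k,p}$ and $(x_0,y_0)$ as in Lemma \ref{lem:prefers}, and put $f=Z_K$. Its support is two-dimensional and connected by unit steps, so Lemma \ref{lem:local} applies. With $g=1$, it shows that the connected sum of $N$ copies of $K$ has an edge parallel to $v$. It remains to produce a prime example.

Let $G_1,\dots,G_N$ be copies of the Tait graph of $K$. This graph has a vertex of degree at least three, so two of the arcs around that vertex run in the same sense. Mark these two arcs in each copy. Let $G_0$ be the Tait graph of the negative Hopf link, and mark the two arcs at one of its vertices, oriented in this same sense.

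In each $G_l$ the marked arcs divide the edges at the chosen vertex into two nonempty groups. Split the vertex accordingly into two terminals. Join the resulting graphs in parallel, in order, together with $2m$ further parallel edges between the terminals. The arc orientations match, so we obtain the Tait graph of an oriented alternating link $L_m$. The new edges form a positive twist region as in (L3).

Smoothing a crossing of this region identifies the terminals, so $L_\infty$ is a connected sum of the negative Hopf link and $N$ copies of $K$. The marked arcs of the Hopf link lie on different components. Hence the two strands at the smoothing lie on different components of $L_\infty$, and $L_m$ is a knot. Its Tait graph has no loop or cut vertex, so $L_m$ is prime by Menasco's theorem \cite{men84}.

The negative Hopf link has $Z=(1+x)(1+y)/xy$. By (L1) and (L3), as $m\to\infty$,
$$
\frac1mZ_{L_m}\longrightarrow gf^N,\qquad g=\frac{2(1+x)^2(1+y)^2}{xy\,(1-xy)}.
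$$
Here $g$ is expanded in powers of $xy$. The convergence is in the sum of the absolute values of the terms, locally uniformly on $\{x,y>0,\ xy<1\}$.

Fix $N$ large enough for Lemma \ref{lem:local} to apply to this $g$. At the point it provides, the two largest terms of $gf^N$ exceed all others by a positive margin, since the series converges. For large $m$, a small change of the point makes the corresponding two terms of $Z_{L_m}$ equal and keeps them larger than the rest. They span an edge parallel to $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ber07} O.~Bernardi, \emph{Bijective counting of tree-rooted maps and shuffles of parenthesis systems}, Electron. J. Combin. \textbf{14} (2007).

\bibitem{bc11} O.~Bernardi and G.~Chapuy, \emph{A bijection for covered maps, or a shortcut between Harer--Zagier's and Jackson's formulas}, J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem{bon26} J.~Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484.

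\bibitem{chkt26} M.~Chrisman, M.~Harper, B.-M.~Kohli and G.~Tahar, \emph{Deformed Alexander models of the Links--Gould invariant}, arXiv:2611.37629.

\bibitem{cro59} R.~Crowell, \emph{Genus of alternating link types}, Ann. of Math. \textbf{69} (1959).

\bibitem{dil05} D.~De Wit, A.~Ishii and J.~Links, \emph{Infinitely many two-variable generalisations of the Alexander--Conway polynomial}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem{dkl99} D.~De Wit, L.~Kauffman and J.~Links, \emph{On the Links--Gould invariant of links}, J. Knot Theory Ramifications \textbf{8} (1999).

\bibitem{fra82} A.~Frank, \emph{A note on $k$-strongly connected orientations of an undirected graph}, Discrete Math. \textbf{39} (1982).

\bibitem{gly26} S.~Garoufalidis, S.~Y.~Li and J.~Yu, \emph{Positivity and log concavity of the Links--Gould polynomial of knots}, arXiv:2605.30754.

\bibitem{hk26} M.~Harper and B.-M.~Kohli, \emph{A coupled determinant model for the Links--Gould invariant}, arXiv:2610.18803.

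\bibitem{hkst} M.~Harper, B.-M.~Kohli, J.~Song and G.~Tahar, conjectures on the support and coefficients of the Links--Gould polynomial, as reported in \cite[Section 1]{gly26}.

\bibitem{ish04} A.~Ishii, \emph{Algebraic links and skein theory of the Links--Gould invariant}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem{kt94} S.~Khoroshkin and V.~Tolstoy, \emph{Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

\bibitem{lg92} J.~Links and M.~Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992).

\bibitem{men84} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984).

\bibitem{mur58} K.~Murasugi, \emph{On the genus of the alternating knot, I, II}, J. Math. Soc. Japan \textbf{10} (1958).

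\bibitem{pp15} K.~Perrot and T.~V.~Pham, \emph{Feedback arc set problem and NP-hardness of minimum recurrent configuration problem of chip-firing game on directed graphs}, Ann. Comb. \textbf{19} (2015).

\bibitem{res90} N.~Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990).

\end{thebibliography}

\end{document}
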